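\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C^+}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\sG}{\mathsf G}
\newcommand{\bZ}{\mathbf Z}
\allowdisplaybreaks

\title{\bf Efficient Fingerprint Analysis for Climate Change Detection and Attribution under a General Covariance Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimal fingerprinting estimates the effects of external forcings on the climate by an errors-in-variables regression. The error covariance must be learned from a number of simulations comparable to the dimension. Recent methods give asymptotically normal estimators and optimize the weight matrix within a chosen family, but leave open how accurate an estimator can be. We determine the exact local asymptotic minimax risk among all estimators, and construct an estimator that attains it and has valid confidence intervals. The results hold in the Gaussian model for every well-conditioned covariance matrix, for unknown variability inflation, and for bounded or diverging ensemble sizes. Even with a single latent factor, total least squares with any nonnegative spectral weight can have a variance that exceeds the optimum by an arbitrarily large factor.
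\end{abstract}

\section{Introduction}

Assessments of human influence on the climate rest on detection and attribution studies. Their main tool is optimal fingerprinting (OF), which regresses an observed climate field on the simulated responses to external forcings (Allen and Tett, 1999; Allen and Stott, 2003). Conclusions are read from confidence intervals for the regression coefficients, or scaling factors, so both the coverage and the length of these intervals matter.

We study the OF model with variability inflation. The data are mutually independent vectors in $\R^N$,
\begin{equation}\label{eq:model}
\begin{split}
Y&\sim\cN(X\beta,\tau\Sigma),\\
\tilde X_{ij}&\sim\cN(X_i,\alpha\Sigma),\qquad j=1,\dots,n_i,\quad i=1,\dots,p,\\
Z_j&\sim\cN(0,\Sigma),\qquad j=1,\dots,m.
\end{split}
\end{equation}
Here $Y$ is the observed response, the $\tilde X_{ij}$ are forced simulations, and the $Z_j$ are control runs. The target is $\beta\in\R^p$. The fingerprints $X=(X_1,\dots,X_p)$, the covariance $\Sigma$ and the multipliers $\tau,\alpha>0$ are unknown.

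When $m$ is comparable to $N$, a general $\Sigma$ cannot be estimated consistently. The usual remedy is total least squares (TLS) with a regularized weight matrix (Ribes et al., 2009; Li et al., 2023). Li and Li (2025) obtain valid intervals for linear shrinkage weights with known multipliers. Li and Li (2026a) treat polynomial shrinkage and unknown multipliers. They assume diverging ensemble sizes, and note that bounded sizes suffice if $\tau$ is known. The starting point of the present paper is Li and Li (2026b, Theorem 3.3), a central limit theorem for TLS with estimated multipliers and a fixed spiked weight. It assumes that $\Sigma$ is a multiple of the identity plus a known number of detectable spikes, and that $n_i=O(\log N)$. Its proof also uses $n_i\to\infty$.

Optimal functions of the sample covariance matrix have been found for other tasks as well. These include covariance estimation (Ledoit and P\'ech\'e, 2011), Hotelling's test (Robinson and Latimer, 2025) and prediction (Lecoiu et al., 2026; Lu et al., 2026). In all of these works, as in OF, optimality is relative to a class of shrinkage rules. To our knowledge, no sharp lower bound over all estimators was available for Model \eqref{eq:model}, even for spiked $\Sigma$.

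This paper makes three contributions. First, we prove a studentized central limit theorem for a new estimator with data-driven weights. It needs no spiked structure and no knowledge of the multipliers, and it holds as soon as one ensemble has two members. Second, we give the limiting covariance $\Xi^*$ explicitly and prove that it is the local asymptotic minimax bound among all estimators. Third, we show that the gain is unbounded within the model of Li and Li (2026b). In a one-factor example with $N/m\to\gamma$, we have $\Xi^*<4$, whereas each of the three weight families above gives a variance of at least $1+2\gamma/9$.

Section~\ref{sec:setup} reduces the data to independent parts. Section~\ref{sec:method} states the bound, the estimator and the main theorems. Section~\ref{sec:factor} evaluates the bound in examples, and Section~\ref{sec:conc} concludes. All proofs are in the Supplementary Material that follows the references.

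\section{Problem Setup and Data Structure}\label{sec:setup}

We have normalized $\Sigma$ to be the covariance of a control run. The multipliers of Li and Li (2026b) are then $s_x^2=\alpha/\tau$ and $s_z^2=1/\tau$.

Let $\bar X$ be the $N\times p$ matrix of ensemble means, $D=\Diag(1/n_1,\dots,1/n_p)$ and $\nu=\sum_i(n_i-1)$. Orthonormal contrasts within the ensembles give iid vectors $R_1,\dots,R_\nu\sim\cN(0,\alpha\Sigma)$, independent of $\bar X$. We reserve the first $q=\min(\nu,\lfloor\sqrt N\rfloor)$ of them. Any others are multiplied by a common factor that makes their average squared norm equal to that of the control runs, and are appended to the control runs. Let $S$ be the uncentered sample covariance matrix of the resulting $n=m+\nu-q$ vectors. It is independent of $(Y,\bar X,R_1,\dots,R_q)$.

Define
\[
\sigma^2=\tau+\alpha\beta^TD\beta,\qquad \phi=\tau/\sigma^2,\qquad b=\alpha D\beta/\sigma^2,\qquad C=\alpha D-\sigma^2bb^T,
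\]
and
\begin{equation}\label{eq:rT}
r=Y-\bar X\beta,\qquad T=\bar X+rb^T .
\end{equation}
Computing covariances shows that $r\sim\cN(0,\sigma^2\Sigma)$ and $T\sim\cN(X,C\otimes\Sigma)$ are independent. The quantities $r$, $T$ and $\sigma^2/\alpha$ involve the parameters only through
\[
\vartheta=(\beta,u),\qquad u=\log(\tau/\alpha).
\]

Write $P_A(\cdot)$ for the spectral projections of a symmetric matrix $A$. The spectrum of $\Sigma$ and the alignment of the fingerprints with it are described by
\[
H_N(dt)=N^{-1}\tr P_\Sigma(dt),\qquad \mu_N(dt)=N^{-1}X^TP_\Sigma(dt)X .
\]

\section{Methodology}\label{sec:method}

We assume that the following conditions hold for some constant $c>1$, which need not be known.
\begin{enumerate}[label={\bf C\arabic*}]
\item (Asymptotic regime) $p$ is fixed, $N\to\infty$, $m\ge1$, $\nu\ge1$, and $1/c\le N/(m+\nu)\le c$.
\item (Variability) The eigenvalues of $\Sigma$ and the multipliers $\tau,\alpha$ lie in $[1/c,c]$.
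\item (Signal) The eigenvalues of $X^TX/N$ lie in $[1/c,c]$, and $\|\beta\|\le c$.
\end{enumerate}
All parameters may vary with $N$. We call
\[
\cP_N=\big(N/(m+\nu),H_N,\mu_N,\beta,\tau,\alpha,D,1/\nu\big)
\]
the \emph{profile}. With the weak topology on measures, the bounds in C1--C3 define a compact set of profiles. Hence every subsequence has a further subsequence along which $\cP_N$ converges. We write a limit as $\cP=(\gamma,H,\mu,\beta,\tau,\alpha,D,1/\nu)$. In it, $D$ may be singular and $1/\nu$ may be zero.

\subsection{Asymptotic Theory of the Sample Covariance Matrix}

We use three published results. They are due, in order, to Silverstein (1995), Silverstein and Choi (1995), and Rubio and Mestre (2011).

\begin{theorem}\label{thm:rmt}
Let $S$ be the sample covariance matrix of $n$ iid $\cN(0,\Sigma)$ vectors. Suppose that $\Sigma$ satisfies C2, $N/n\to\gamma\in(0,\infty)$ and $H_N\to H$.
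\begin{enumerate}
\item The spectral distribution of $S$ converges almost surely to a law $F$. The Stieltjes transform of $\underline F=\gamma F+(1-\gamma)\delta_0$ is $-1/\omega(z)$, where, for $z\in\Cp$, $\omega=\omega(z)$ is the unique solution in $\Cp$ of
\begin{equation}\label{eq:MP}
z=\omega+\gamma\omega\int\frac{t}{\omega-t}\,H(dt).
\end{equation}
\item The function $1/\omega$ extends continuously from $\Cp$ to $\Cp\cup(0,\infty)$.
\item For $z\in\Cp\cup(-\infty,0)$ and deterministic unit vectors $a,a'$,
\[
a^T\Big\{(S-zI)^{-1}-\frac{\omega(z)}{z}\big(\Sigma-\omega(z)I\big)^{-1}\Big\}a'\xrightarrow{p}0 .
\]
\end{enumerate}
\end{theorem}

The \emph{bulk} is the open set $\cB=\{\lambda>0:\operatorname{Im}(-1/\omega(\lambda))>0\}$, on which $F$ has positive density. For $t>0$, let $\kappa_t$ be the probability measure with Stieltjes transform $1/(t-\omega(z))$; see Lemma~\ref{lem:kernel}. Its density on $\cB$ is
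\begin{equation}\label{eq:kappa}
\kappa(t,\lambda)=\frac{\operatorname{Im}\omega(\lambda)}{\pi|t-\omega(\lambda)|^2}.
\end{equation}
It describes how a population eigenvector with eigenvalue $t$ spreads over the sample spectrum. This is the overlap function of Ledoit and P\'ech\'e (2011), normalized as a Markov kernel in the manner of Biane (1998). For a scalar or matrix measure $\sG$, we write $\sG\kappa=\int\kappa_t\,\sG(dt)$.

\subsection{The Efficiency Bound}

Given a profile, define a nonnegative definite matrix measure $\sG$, with diagonal blocks of sizes $p$ and $p+1$, by
\begin{equation}\label{eq:G}
\sG_{11}=t\mu+t^2C\,H,\qquad
\sG_{12}=\sG_{21}^T=\big(\mu,\ tC\beta\,H\big),\qquad
\sG_{22}=\Diag\big(t^{-1}\mu,\ \beta^TC\beta\,H\big).
\end{equation}
Here $t\mu$ means $t\,\mu(dt)$, and similarly for the other terms. For $\lambda\in\cB$, put
\[
g(\lambda)=\int\kappa(t,\lambda)\,\sG(dt),\qquad
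\zeta(\lambda)=\frac{\int\kappa(t,\lambda)H(dt)}{\int t\,\kappa(t,\lambda)H(dt)},
\]
and set
\begin{equation}\label{eq:Lambda}
\Lambda=\int_\cB\big(g_{22}-g_{21}g_{11}^{-1}g_{12}\big)\,d\lambda,\qquad
J=\sG_{22}(\R)-\Lambda,\qquad
\iota=\int_\cB\lambda^2\zeta^2\,dF-\gamma .
\end{equation}
The information for $\vartheta$ and the bound for $\beta$ are
\begin{equation}\label{eq:bound}
\cI=\frac{J}{\sigma^2}+\frac{\iota\,\phi^2}{2(1+1/\nu)}\Diag(0,\dots,0,1),\qquad
\Xi^*(\cP)=\big[\cI^{-1}\big]_{1:p,\,1:p}.
\end{equation}
The matrix $\Lambda$ measures what is lost because $X$ and the eigenvectors of $\Sigma$ are unknown. The second term of $\cI$ is the information on $u$ obtained by comparing the size of $r$ with that of the contrasts.

\begin{lemma}\label{lem:info}
The matrix $\cI$ is positive definite and depends continuously on the profile.
\end{lemma}

\subsection{Design of Estimating Equations}

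For $j=1,\dots,k$, let $W_j=(S+jI)^{-1}$ and $\hat d_j=1-n^{-1}\tr(SW_j)$. Regard $r$, $T$ and $\sigma^2/\alpha$ as functions of $\vartheta$, and define
\begin{equation}\label{eq:moments}
\psi_j(\vartheta)=\frac{\hat d_j}{N}\,T^TW_jr,\qquad
\chi_j(\vartheta)=\frac{\hat d_j^2}{N}\Big\{\frac{r^TW_jr}{\sigma^2/\alpha}-\frac1q\sum_{l=1}^qR_l^TW_jR_l\Big\}.
\end{equation}
The equation $\psi_j=0$ is the TLS normal equation for the weight $W_j$, while $\chi_j=0$ identifies $u$. At the true $\vartheta$, both functions have mean exactly zero given $S$.

We stack them as $\Psi=(\psi_1^T,\dots,\psi_k^T,\chi_1,\dots,\chi_k)^T$ and apply the generalized method of moments (Hansen, 1982). Section~\ref{sec:impl} gives closed forms for a preliminary estimator $\tilde\vartheta$ and for an estimator $\hat\Omega$ of the covariance of $\sqrt N\Psi$. Let $\hat\Gamma$ be minus the Jacobian of $\Psi$ at $\tilde\vartheta$, and put
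\begin{equation}\label{eq:est}
\hat\cI_k=\hat\Gamma^T\hat\Omega^{-1}\hat\Gamma,\qquad
(\hat\beta_k,\hat u_k)=\tilde\vartheta+\hat\cI_k^{-1}\hat\Gamma^T\hat\Omega^{-1}\Psi(\tilde\vartheta),\qquad
\hat\Xi_k=\big[\hat\cI_k^{-1}\big]_{1:p,\,1:p}.
\end{equation}
Combinations of ridge inverses were used for portfolio choice by Kelly et al.\ (2023). Approaching an efficiency bound with a growing set of moments goes back to Chamberlain (1987). In \eqref{eq:est} the coefficients of the combination are matrices, and they have no sign constraint.

\subsection{Asymptotic Normality and Confidence Intervals}

\begin{theorem}\label{thm:clt}
Suppose that Model \eqref{eq:model} and Conditions C1--C3 hold.
\begin{enumerate}
\item For every fixed $k\ge1$,
\begin{equation}\label{eq:clt}
\sqrt N\,\hat\Xi_k^{-1/2}(\hat\beta_k-\beta)\xrightarrow{d}\cN(0,I_p).
\end{equation}
Moreover, $\hat\Xi_k-\Xi_k(\cP_N)\xrightarrow{p}0$ for continuous functions $\Xi_k$ that decrease to $\Xi^*$ in the Loewner order as $k\to\infty$, uniformly in the profile.
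\item There is a sequence $k_N\to\infty$, depending only on $p$, such that \eqref{eq:clt} holds with $k=k_N$ and $\hat\Xi_{k_N}-\Xi^*(\cP_N)\xrightarrow{p}0$.
\end{enumerate}
\end{theorem}

In either case, the Wald intervals with standard errors $\{(\hat\Xi_k)_{ii}/N\}^{1/2}$ have the nominal asymptotic coverage. They account for the estimation of the multipliers and for the data-driven combination of the weights.

\subsection{Optimality among All Estimators}

Fix a sequence of parameters $(\beta,\tau,\alpha,X,\Sigma)$. Let $\mathcal U_N(\delta)$ consist of the points
\[
\big(\beta',\ \tau',\ \alpha',\ OX',\ O(\Sigma+sI)O^T\big)
\]
such that $O$ is orthogonal, $0\le s\le\delta$, $\|X'-X\|_F^2\le\delta N$, and $\|\beta'-\beta\|+|\tau'-\tau|+|\alpha'-\alpha|\le\delta$. For small $\delta$, these points have nearly the same profile. The rotation expresses that no direction of $\R^N$ is known in advance to be special. For $a\in\R^p\setminus\{0\}$ and an estimator $\check\beta$, let
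\[
\mathcal R_{N,\delta,L}(\check\beta)=\sup_{\mathcal U_N(\delta)}\E\min\big[N\{a^T(\check\beta-\beta')\}^2,\,L^2\big].
\]

\begin{theorem}\label{thm:minimax}
Suppose that Model \eqref{eq:model} and Conditions C1--C3 hold and that $\cP_N\to\cP$. Write $\Xi_a=a^T\Xi^*(\cP)a$. For all $\delta,L>0$,
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}\ \inf_{\check\beta}\mathcal R_{N,\delta,L}(\check\beta)\ \ge\ \frac{\Xi_a}{1+2\Xi_a/L^2},
\end{equation}
where the infimum is over all measurable functions of the data. Conversely, for all $L>0$,
\begin{equation}\label{eq:upper}
\lim_{\delta\downarrow0}\ \limsup_{N\to\infty}\mathcal R_{N,\delta,L}(\hat\beta_{k_N})\ \le\ \Xi_a .
\end{equation}
Letting $L\to\infty$, the local asymptotic minimax risk equals $a^T\Xi^*a$, and $\hat\beta_{k_N}$ attains it for every $a$ and every profile.
\end{theorem}

If $\Sigma$ is spiked, then every covariance matrix in $\mathcal U_N(\delta)$ is spiked, with the same factor strengths. The bound is therefore also sharp within the latent factor model. In fact, the proof uses a single deterministic $s$ for each $N$, so \eqref{eq:lower} holds even for estimators that are told all eigenvalues of the covariance matrix.

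The proof places the Haar prior on $O$. Invariance has been used in a similar way for models with many instruments (Moreira, 2009; Koles\'ar, 2018), where the noise is isotropic in the large dimension. Here the likelihood is an integral over the orthogonal group involving two matrices of rank proportional to $N$. We do not evaluate it. We show instead that, on the bulk, the posterior means in the score are asymptotically functions of the sample covariance matrix applied to the observed vectors.

\section{Analysis of the Bound under a Latent Factor Model}\label{sec:factor}

Take $p=1$, $\tau=\alpha=1$ and $\|X\|^2=N$, and suppose first that $n_1\to\infty$. Draw $t\sim\mu$ and then $\lambda\sim\kappa_t$. Outside $\cB$, the value of $\lambda$ determines $t$ (Lemma~\ref{lem:kernel}), so \eqref{eq:bound} becomes
\[
\frac1{\Xi^*}=\E\Big\{\frac1{\E(t\mid\lambda)}\Big\}.
\]
This lies between $1/\E(t)$, the precision of ordinary least squares, and $\E(1/t)$, the precision of generalized least squares with known $\Sigma$.

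For comparison, the asymptotic variance of TLS with weight $W$ in this regime is
\[
\Xi(W)=\frac{N\,X^TW\Sigma WX}{(X^TWX)^2}.
\]
With probability tending to one, each weight of Li and Li (2025, 2026a, 2026b) has the form $f(S)$ in the model below, with $f$ continuous, nonnegative, and positive on the bulk.

\begin{proposition}\label{prop:spike}
In this setting, let $N/m\to\gamma$, $n_1=o(N)$ and $\Sigma=I+\ell UU^T$, where $\ell>0$, $\|U\|=1$ and $(U^TX)^2=wN$. Put $A=(1-w)\ell^2+\gamma(1+w\ell)$ and $B=2(1-w)\ell\sqrt\gamma$. Then
\begin{equation}\label{eq:spike}
\frac1{\Xi^*}=1-w+\frac{w}{1+\ell}-\frac{2\gamma\ell^2w(1-w)}{(1+\ell)\big(A+\sqrt{A^2-B^2}\big)} .
\end{equation}
If $\ell=\gamma>1$ and $w=1/2$, then $\Xi^*<4$, whereas
\[
\Xi(f(S))\ge1+2\gamma/9-o_p(1)
\]
for every continuous $f\ge0$ with $\int f\,dF>0$.
\end{proposition}

Formula \eqref{eq:spike} holds on both sides of the detection threshold $\ell=\sqrt\gamma$. In the second statement the spike is detectable. The gap arises because the leading sample eigenvector captures only part of $U$, and a nonnegative weight cannot cancel the remainder. Goldberg et al.\ (2022) describe a related effect for minimum variance portfolios.

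Now let $n_1\ge2$ be fixed and let $X$ be orthogonal to the spikes, so that $H=\mu=\delta_1$. Then $\iota=1$ and $J=(1,C\beta)^T(1,C\beta)/(1+C)$, which gives
\[
\Xi^*=1+\frac{1+\beta^2}{n_1}+\frac{2\beta^2}{n_1(n_1-1)} .
\]
The first two terms are the TLS variance for known multipliers, which is the target of the variance formula in Li and Li (2026b). By Theorem~\ref{thm:minimax}, the third term is an unavoidable cost of unknown multipliers when the ensemble is bounded. For $n_1=2$ and $\beta=1$, it raises the variance from $2$ to $3$.

\section{Conclusion}\label{sec:conc}

We have identified the smallest asymptotic risk for the scaling factors in Model \eqref{eq:model}, and shown that a combination of ridge-weighted estimating equations attains it with valid confidence intervals. Knowing that the covariance is spiked does not lower this risk. Any first-order improvement must use further information, for example about the eigenvectors of $\Sigma$ or the shape of the fingerprints.

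Some questions remain. As in the fingerprinting results on which we build, the errors are Gaussian and the spectrum of $\Sigma$ is bounded above and below. Every fixed $k$ gives valid intervals, but $k_N$ comes from a diagonal argument and we have no explicit rate for it. The results are asymptotic, and we have not studied the choice of $k$ in finite samples.

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep0pt}
\item Allen, M. R. and Stott, P. A. (2003). Estimating signal amplitudes in optimal fingerprinting, part I: Theory. \emph{Climate Dynamics}, 21:477--491.
\item Allen, M. R. and Tett, S. F. B. (1999). Checking for model consistency in optimal fingerprinting. \emph{Climate Dynamics}, 15:419--434.
\item Biane, P. (1998). Processes with free increments. \emph{Math. Z.}, 227:143--174.
\item Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{J. Econometrics}, 34:305--334.
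\item Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1:59--79.
\item Goldberg, L. R., Papanicolaou, A., and Shkolnik, A. (2022). The dispersion bias. \emph{SIAM J. Financial Math.}, 13:521--550.
\item Guo, M. Z., Papanicolaou, G. C., and Varadhan, S. R. S. (1988). Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Comm. Math. Phys.}, 118:31--59.
\item Hansen, L. P. (1982). Large sample properties of generalized method of moments estimators. \emph{Econometrica}, 50:1029--1054.
\item Kelly, B., Malamud, S., Pourmohammadi, M., and Trojani, F. (2023). Universal portfolio shrinkage. Working paper.
\item Koles\'ar, M. (2018). Minimum distance approach to inference with many instruments. \emph{J. Econometrics}, 204:86--100.
\item Lecoiu, R., Mukherjee, D., and Sur, P. (2026). Self-distillation is optimal among spectral shrinkage estimators. arXiv:2605.17778.
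\item Ledoit, O. and P\'ech\'e, S. (2011). Eigenvectors of some large sample covariance matrix ensembles. \emph{Probab. Theory Related Fields}, 151:233--264.
\item Li, H. and Li, Y. (2025). Regularized fingerprinting with linearly optimal weight matrix in detection and attribution of climate change. arXiv:2505.04070.
\item Li, H. and Li, Y. (2026a). Adaptable fingerprinting with nonlinear shrinkage for climate change detection and attribution under variance heterogeneity. arXiv:2608.12496.
\item Li, H. and Li, Y. (2026b). Fingerprint analysis for climate change detection and attribution under a latent factor model. arXiv:2609.13488.
\item Li, Y., Chen, K., Yan, J., and Zhang, X. (2023). Regularized fingerprinting in detection and attribution of climate change with weight matrix optimizing the efficiency in scaling factor estimation. \emph{Ann. Appl. Statist.}, 17:225--239.
\item Lu, T., Goodhill, G. J., and Hu, H. (2026). Optimal spectral shrinkage via Krylov approximation. arXiv:2611.02122.
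\item Moreira, M. J. (2009). A maximum likelihood method for the incidental parameter problem. \emph{Ann. Statist.}, 37:3660--3696.
\item Ribes, A., Aza\"is, J.-M., and Planton, S. (2009). Adaptation of the optimal fingerprint method for climate change detection using a well-conditioned covariance matrix estimate. \emph{Climate Dynamics}, 33:707--722.
\item Robinson, B. D. and Latimer, V. (2025). Spectrally robust covariance shrinkage for Hotelling's $T^2$ in high dimensions. arXiv:2502.02006.
\item Rubio, F. and Mestre, X. (2011). Spectral convergence for a general class of random matrices. \emph{Statist. Probab. Lett.}, 81:592--602.
\item Silverstein, J. W. (1995). Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices. \emph{J. Multivariate Anal.}, 55:331--339.
\item Silverstein, J. W. and Choi, S.-I. (1995). Analysis of the limiting spectral distribution of large dimensional random matrices. \emph{J. Multivariate Anal.}, 54:295--309.
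\item Stam, A. J. (1959). Some inequalities satisfied by the quantities of information of Fisher and Shannon. \emph{Information and Control}, 2:101--112.
\end{list}}

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}
\begin{center}{\Large\bf Supplementary Material}\end{center}

\section{Implementation Details}\label{sec:impl}

Let $\hat\varrho=q^{-1}\sum_{l\le q}\|R_l\|^2$. The preliminary estimators are
\begin{gather*}
\tilde\beta=(\bar X^T\bar X-\hat\varrho D)^{-1}\bar X^TY,\qquad
\exp(\tilde u)=\|Y-\bar X\tilde\beta\|^2/\hat\varrho-\tilde\beta^TD\tilde\beta,\\
\tilde\alpha=\hat\varrho/\tr S,\qquad \tilde\sigma^2=\tilde\alpha\{\exp(\tilde u)+\tilde\beta^TD\tilde\beta\}.
\end{gather*}
Let $\tilde T$ be $T$ evaluated at $\tilde\vartheta=(\tilde\beta,\tilde u)$. The matrix $\hat\Omega=\Diag(\hat\Omega^\psi,\hat\Omega^\chi)$ is given by
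\[
\hat\Omega^\psi_{jl}=\frac{\tilde\sigma^2}{N}\tilde T^TW_jSW_l\tilde T,\qquad
\hat\Omega^\chi_{jl}=\frac{2\tilde\alpha^2(1+1/q)}{N}\Big\{\tr(W_jSW_lS)-\frac{\tr(W_jS)\tr(W_lS)}n\Big\}.
\]
If any of these steps or \eqref{eq:est} is undefined, we set $\hat\beta_k=0$ and $\hat\Xi_k=I_p$.

\section{Technical Proofs}

We use without comment that the norm of a Gaussian sample covariance matrix has bounded moments of every order in our regime. We also use that a Gaussian quadratic form in $O(N)$ variables has variance $O(N)$ if its matrix and covariance are bounded and its mean vector has norm $O(\sqrt N)$.

Put $f_j(\lambda)=1/(\lambda+j)$, and define the semi-inner product
\[
\langle f,f'\rangle=\int\lambda^2ff'\,dF-\gamma\int\lambda f\,dF\int\lambda f'\,dF
=\gamma^{-1}\operatorname{Cov}_{\underline F}(\lambda f,\lambda f').
\]
We begin with three lemmas. In the first two, $S$ is as in Theorem~\ref{thm:rmt}, and limits of random quantities are in probability.

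\begin{lemma}\label{lem:kernel}
\begin{enumerate}[label=(\alph*)]
\item The measures $\kappa_t$, $t\in[1/c,c]$, exist and are supported in a common compact subset of $[0,\infty)$.
\item Let $A$ have $N$ rows and a fixed number of columns, and be independent of $S$. If $N^{-1}A^T\Sigma P_\Sigma(\cdot)A\to\sG$ weakly, then $N^{-1}A^TSP_S(\cdot)A\to\sG\kappa$ weakly. Also, $N^{-1}\tr\{\Sigma^{-1}SP_S(\cdot)\}\to H\kappa$.
\item On $\cB$, $\kappa_t$ has density \eqref{eq:kappa}. Outside $\cB$, it is carried by $\{\lambda>0:\omega(\lambda)=t\}$.
\item We have $(tH)\kappa=\lambda F$ and $H\kappa=\zeta\lambda F$. Both measures are carried by $\cB$, and $\iota=\langle\zeta,\zeta\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $S(S-zI)^{-1}=I+z(S-zI)^{-1}$, Result 3 of Theorem~\ref{thm:rmt} gives
\[
a^T\{S(S-zI)^{-1}-\Sigma(\Sigma-\omega(z)I)^{-1}\}a'\to0 .
\]
The expression is bounded, and the convergence holds for every sequence of unit vectors. It therefore holds in $L^1$, uniformly in $a,a'$. Hence it extends to normalized traces and to random vectors independent of $S$.

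Change one eigenvalue of $\Sigma$ to $t$, which leaves $H$ unchanged, and let $a$ be its eigenvector. The measure $t^{-1}a^TSP_S(\cdot)a$ has mass tending to one, is supported in $[0,\|S\|]$, and has Stieltjes transform tending to $1/(t-\omega(z))$. This proves (a). Part (b) follows by convergence of Stieltjes transforms.

For $z<0$ we have $\omega(z)<0$, so $1/(t-\omega(z))\le1/t$ and $\kappa_t(\{0\})=0$. By Result 2, $1/(t-\omega)$ extends continuously to each $\lambda>0$ with $1/\omega(\lambda)\ne1/t$. The extension is real outside $\cB$, so Stieltjes inversion gives (c).

By \eqref{eq:MP}, $\int t(t-\omega)^{-1}dH=(1-z/\omega)/\gamma$, which is the Stieltjes transform of $\lambda F$. Thus $(tH)\kappa=\lambda F$, a measure carried by $\cB$. The same is then true of $H\kappa$, and its density with respect to $\lambda F$ is $\zeta$. In particular $\int\lambda\zeta\,dF=1$, which proves (d).
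\end{proof}

The next lemma collects leave-one-out identities of the kind used by Li and Li (2025, 2026a).

\begin{lemma}\label{lem:loo}
Let $d_j=-j/\omega(-j)$. Then $0<d_j<1$ and $\hat d_j\to d_j$. For unit vectors $a,a'$ independent of $S$,
\begin{gather}
d_j^2N^{-1}\tr(W_j\Sigma)\to\langle f_j,\zeta\rangle=d_j(1-d_j)/\gamma,\label{eq:loo1}\\
d_jd_l\,a^TW_j\Sigma W_la'-a^TW_jSW_la'\to0,\label{eq:loo2}\\
d_j^2d_l^2N^{-1}\tr(W_j\Sigma W_l\Sigma)\to\langle f_j,f_l\rangle.\label{eq:loo3}
\end{gather}
\end{lemma}

\begin{proof}
The first claims follow from $d_j=j\int f_j\,d\underline F=1-\gamma\int\lambda f_j\,dF$. Write $\omega=\omega(-j)$. Result 3 and Lemma~\ref{lem:kernel}(d) give
\[
d_jN^{-1}\tr(W_j\Sigma)\to\int\frac{t\,dH}{t-\omega}=\frac{1-d_j}\gamma .
\]
Using $j=-d_j\omega$, we also have
\[
\langle f_j,\zeta\rangle=\int\lambda f_j\,d(H\kappa)-(1-d_j)=d_j-j\int\frac{dH}{t-\omega}=d_j\int\frac{t\,dH}{t-\omega}.
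\]
This proves \eqref{eq:loo1}.

The matrices $W_j$ and $W_jS=I-jW_j$ are bounded. In operator norm, they are $O(N^{-1/2})$-Lipschitz functions of the underlying standard Gaussian variables. By Gaussian concentration, it suffices to compare expectations in \eqref{eq:loo2} and \eqref{eq:loo3}, with $a,a'$ deterministic.

Let $W_j^{(1)}$ be $W_j$ with the term $Z_1Z_1^T/n$ removed from $S$. Then
\[
W_jZ_1=\delta_jW_j^{(1)}Z_1,\qquad \delta_j=(1+Z_1^TW_j^{(1)}Z_1/n)^{-1}\in(0,1].
\]
The variable $\delta_j$ has vanishing variance and mean $\E\hat d_j$, so $\delta_j\to d_j$. Also $\E\|(W_j-W_j^{(1)})a\|\to0$ by the Sherman--Morrison formula. By exchangeability,
\[
\E\,a^TW_jSW_la'=\E\big[\delta_j\delta_l\,a^TW_j^{(1)}Z_1Z_1^TW_l^{(1)}a'\big]=d_jd_l\,\E\,a^TW_j\Sigma W_la'+o(1).
\]
This proves \eqref{eq:loo2}. Next,
\[
\frac1N\E\tr(W_jSW_lS)=\frac nN\E(1-\delta_j)(1-\delta_l)+\frac{n-1}{nN}\E\big[(Z_1^TW_jZ_2)(Z_1^TW_lZ_2)\big].
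\]
The left side tends to $\int\lambda^2f_jf_l\,dF$, and the first term on the right tends to $(1-d_j)(1-d_l)/\gamma$. Removing $Z_1$ and then $Z_2$ writes $Z_1^TW_jZ_2$ as $Z_1^TW_j^{(12)}Z_2$ times a factor in $(0,1]$ that tends to $d_j^2$. The variable $N^{-1/2}Z_1^TW_j^{(12)}Z_2$ has bounded moments. So the last term equals $d_j^2d_l^2N^{-1}\E\tr(W_j\Sigma W_l\Sigma)+o(1)$, which proves \eqref{eq:loo3}.
\end{proof}

The definition of $\Lambda$ in \eqref{eq:Lambda} makes sense for any nonnegative definite $2\times2$ block measure $\sG$ with $\sG_{11}(\R)\succ0$. The next lemma uses this generality.

\begin{lemma}\label{lem:fatou}
Let $(\gamma',H',\sG')\to(\gamma,H,\sG)$, where all measures are supported in a fixed compact subset of $(0,\infty)$ and $\sG_{11}(\R)\succ0$. Then $\sG'\kappa'\to\sG\kappa$ weakly, $\iota'\to\iota$, and $\liminf h^T\Lambda'h\ge h^T\Lambda h$ for every $h$.
\end{lemma}

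\begin{proof}
The right side of \eqref{eq:MP} is a nonconstant analytic function of $\omega\in\Cp$, and its primed version converges to it locally uniformly. By Hurwitz's theorem, for each $z\in\Cp\cup\cB$ the primed equation has a root in $\Cp$ that tends to $\omega(z)$. If $z\in\Cp$, this root is $\omega'(z)$ by uniqueness, and the first claim follows from Stieltjes transforms.

If $z=\lambda\in\cB$, the open mapping theorem and uniqueness show that the root equals $\lim_{\eta\downarrow0}\omega'(\lambda+i\eta)$. Hence $\lambda\in\cB'$ eventually, and $\kappa'(\cdot,\lambda)\to\kappa(\cdot,\lambda)$ uniformly. So $g'\to g$ and $\zeta'\to\zeta$ pointwise on $\cB$. Schur complements are nonnegative definite, and Fatou's lemma gives the third claim.

The probability densities of $H'\kappa'$ converge to that of $H\kappa$ on $\cB$, hence in $L^1$ by Scheff\'e's lemma. Since $\iota+\gamma=\int\lambda\zeta\,d(H\kappa)$ and $\lambda\zeta'$ is uniformly bounded, $\iota'\to\iota$.
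\end{proof}

\subsection{Proof of Lemma~\ref{lem:info}}\label{sec:info}

Let $\rho=\sG\kappa$, with $\sG$ as in \eqref{eq:G}. For fixed $k$, let $\Gamma$ be the matrix with row blocks $\int f_j\,d\rho_{12}$, $j\le k$, followed by the rows $\alpha\phi\langle f_j,\zeta\rangle(0,\dots,0,1)$, $j\le k$. Let
\[
\Omega=\Diag\Big(\sigma^2\Big[\int f_jf_l\,d\rho_{11}\Big]_{j,l\le k},\ \ 2\alpha^2(1+1/\nu)\big[\langle f_j,f_l\rangle\big]_{j,l\le k}\Big).
\]
Write $\mathcal F_k$ for the span of $f_1,\dots,f_k$. For a nonzero $f\in\mathcal F_k$, neither $f$ nor $\lambda f$ is constant on the nonempty open set $\cB$. Since $g_{11}\succ0$ there, $\Omega\succ0$. The matrix $\Gamma$ has full column rank, because $\int f_1\,d(\mu\kappa)\succ0$ and $\langle f_1,\zeta\rangle>0$. Thus
\[
\cI_k=\Gamma^T\Omega^{-1}\Gamma\succ0 .
\]
It is continuous in the profile by Lemma~\ref{lem:kernel}(d) and the first claim of Lemma~\ref{lem:fatou}.

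We show that $\cI_k\uparrow\cI$. For $h=(x,y)\in\R^p\times\R$ and an $\R^p$-valued function $f$, put
\[
Q(f)=\int\binom{-f}{h}^{T}d\rho\,\binom{-f}{h}.
\]
The identity $v^TA^{-1}v=\max_w(2w^Tv-w^TAw)$ gives
\begin{equation}\label{eq:var}
h^T\cI_kh=\frac{1}{\sigma^2}\Big\{h^T\sG_{22}(\R)h-\min_{f\in\mathcal F_k^p}Q(f)\Big\}
+\frac{\phi^2y^2}{2(1+1/\nu)}\Big\{\iota-\min_{f\in\mathcal F_k}\langle f-\zeta,f-\zeta\rangle\Big\}.
\end{equation}
The union of the $\mathcal F_k$ is uniformly dense in the continuous functions on any compact subset of $[0,\infty)$. Indeed, if a signed measure annihilates every $f_j$, then its Stieltjes transform is analytic at infinity and has zeros accumulating there, so the measure is zero. By truncation and $L^2$ approximation, the two minima therefore decrease to the infima over all measurable $f$. The second infimum is zero.

For the first, we minimize pointwise. The bulk contributes $h^T\Lambda h$, attained at $f=g_{11}^{-1}g_{12}h$. By Lemma~\ref{lem:kernel}(d), the terms of $\sG$ that contain $H$ contribute nothing outside $\cB$. What remains is
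\[
\int\!\!\int_{\cB^c}t\,\{f(\lambda)-x/t\}^T\mu(dt)\{f(\lambda)-x/t\}\,\kappa_t(d\lambda).
\]
By Lemma~\ref{lem:kernel}(c), this vanishes for $f(\lambda)=x/\omega(\lambda)$. Hence $\cI_k\uparrow\cI$, and $\cI\succ0$.

As an increasing limit of continuous functions, $h^T\cI h$ is lower semicontinuous. By Lemma~\ref{lem:fatou}, it is also upper semicontinuous. \qed

By Dini's theorem, $\Xi_k=[\cI_k^{-1}]_{1:p,\,1:p}$ decreases to $\Xi^*$ uniformly on the compact set of profiles.

\subsection{Proof of Theorem~\ref{thm:clt}}

Fix $k$ and suppose first that $\cP_N\to\cP$. The factor applied to any appended contrasts is $\alpha^{-1/2}+o_p(1)$. So $S$ is within $o_p(1)$ in operator norm of a matrix as in Theorem~\ref{thm:rmt}, with $N/n\to\gamma$. The limits in Lemmas~\ref{lem:kernel} and \ref{lem:loo} therefore apply to $S$. Since $N^{-1}T^T\Sigma P_\Sigma(\cdot)T\to\sG_{11}$, they give
\begin{equation}\label{eq:TT}
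\frac1NT^TW_jSW_lT\to\int f_jf_l\,d\rho_{11},\qquad
\frac{d_jd_l}NT^TW_j\Sigma W_lT\to\int f_jf_l\,d\rho_{11}.
\end{equation}

\emph{Step 1: the estimating functions.} Given $S$, the vector $\sqrt N\Psi(\vartheta)$ is centered. Its $\psi$ and $\chi$ parts are uncorrelated, by the symmetry $r\mapsto-r$. Their covariance blocks are
\[
\sigma^2\hat d_j\hat d_lN^{-1}\E(T^TW_j\Sigma W_lT\mid S)
\quad\text{and}\quad
2\alpha^2(1+1/q)\hat d_j^2\hat d_l^2N^{-1}\tr(W_j\Sigma W_l\Sigma).
\]
By \eqref{eq:TT}, uniform integrability and \eqref{eq:loo3}, the conditional covariance tends to $\Omega$.

Given $S$, a fixed linear combination of $\sqrt N\Psi(\vartheta)$ is a polynomial of degree two in standard Gaussian variables. Its quadratic part has operator norm $O(N^{-1/2})$. Its cumulant of order $i\ge3$ is thus at most $O(N^{-(i-2)/2})$ times its variance. Hence $\sqrt N\Psi(\vartheta)\xrightarrow{d}\cN(0,\Omega)$.

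\emph{Step 2: the Jacobian.} Let a dot denote the derivative in $\vartheta$ in the direction $h=(x,y)$, with the data fixed. We have $\dot b=\alpha Dx/\sigma^2-(\phi y+2b^Tx)b$ and $C\beta=\tau b$. Therefore
\begin{equation}\label{eq:dots}
\begin{gathered}
\dot r=-Tx+(b^Tx)r,\qquad \{\log(\sigma^2/\alpha)\}^{\displaystyle\cdot}=\phi y+2b^Tx,\\
\dot T=-Txb^T+\sigma^{-2}r(x-y\beta)^TC .
\end{gathered}
\end{equation}
Up to errors of order $O_p(\sqrt N)$,
\[
T^TW_jr=0,\qquad r^TW_jr=\sigma^2\tr(W_j\Sigma),\qquad T^TW_jT=X^TW_jX+\tr(W_j\Sigma)C .
\]
Using Result 3 of Theorem~\ref{thm:rmt} and \eqref{eq:loo1}, we obtain
\begin{align*}
-\dot\psi_j&=\frac{d_j}N\big\{X^TW_jXx+y\tr(W_j\Sigma)C\beta\big\}+o_p(1)\to\int\frac{\sG_{12}(dt)\,h}{t-\omega(-j)}=\int f_j\,d\rho_{12}\,h,\\
-\dot\chi_j&=\alpha\phi y\,d_j^2N^{-1}\tr(W_j\Sigma)+o_p(1)\to\alpha\phi y\langle f_j,\zeta\rangle .
\end{align*}
So minus the Jacobian of $\Psi$ at $\vartheta$ tends to $\Gamma$.

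\emph{Step 3: the one-step estimator.} Up to errors of order $O_p(\sqrt N)$,
\[
\hat\varrho=\alpha\tr\Sigma,\quad \bar X^T\bar X=X^TX+\alpha\tr(\Sigma)D,\quad \bar X^TY=X^TX\beta,\quad \|r\|^2=\sigma^2\tr\Sigma .
\]
Hence $\tilde\vartheta-\vartheta=O_p(N^{-1/2})$, and $\tilde\alpha$ and $\tilde\sigma^2$ are consistent. By \eqref{eq:TT} and Result 1, $\hat\Omega\to\Omega$.

The map $\Psi$ is a smooth function of $\vartheta$, $D$ and finitely many $O_p(1)$ statistics. Its second derivatives are therefore $O_p(1)$, uniformly near $\vartheta$. Thus $\hat\Gamma\to\Gamma$, and Taylor's formula gives
\[
\sqrt N\{(\hat\beta_k,\hat u_k)-\vartheta\}=\cI_k^{-1}\Gamma^T\Omega^{-1}\sqrt N\Psi(\vartheta)+o_p(1)\xrightarrow{d}\cN(0,\cI_k^{-1}).
\]
Together with Section~\ref{sec:info}, this proves Part 1 for convergent profiles. The general case follows by taking subsequences.

\emph{Step 4: growing $k$.} Consider the bounded Lipschitz distance between the law of
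\[
\big(\sqrt N\hat\Xi_k^{-1/2}(\hat\beta_k-\beta),\ \hat\Xi_k-\Xi_k(\cP_N)\big)
\]
and $\cN(0,I_p)\otimes\delta_0$. Let $\mathrm{err}(N,k,c)$ be its supremum over all parameters and sample sizes satisfying C1--C3 with constant $c$. Part 1 holds along every sequence, so $\mathrm{err}(N,k,c)\to0$ for fixed $k$ and $c$. Choose $k_N\to\infty$ so slowly that $\mathrm{err}(N,k_N,k_N)\to0$. This choice depends only on $p$. For any $c$ we eventually have $k_N\ge c$, and $\Xi_{k_N}(\cP_N)-\Xi^*(\cP_N)\to0$ by uniform convergence. This proves Part 2. \qed

\subsection{Posterior Means under the Haar Prior}\label{sec:haar}

This section contains the main step of the lower bound. Suppose that $\cP_N\to\cP$, and fix $h=(x,y)$ and a small $\varepsilon>0$. Let $O$ be a Haar orthogonal matrix, and put
\[
\Sigma_s=O(\Sigma+sI)O^T,\qquad K_s=\Sigma_s^{-1},\qquad C_*=C+\varepsilon I_p .
\]
In this section and the next, $n=m+\nu+1$. Given $O$, draw independently an $N\times n$ matrix $\bZ$ with iid $\cN(0,\Sigma_s)$ columns, a matrix $T\sim\cN(OX,C_*\otimes\Sigma_0)$, and a vector $\xi\sim\cN(0,I_N)$. Set
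\[
S=\bZ\bZ^T/n,\qquad V=K_0\{OXx+y(T-OX)\beta\},\qquad M=(T,\ \varepsilon V+\xi).
\]
The last column of $M$ is a weak auxiliary observation. It makes the posterior mean of $V$ appear in the gradient of a log density. Define
\[
\bar V=\E(V\mid\bZ,M),\qquad \bar K=\E(K_s\mid\bZ,M),\qquad \bar K^\circ=\E(K_s\mid\bZ).
\]
By sufficiency, these depend on $\bZ$ only through $S$. Below, $o_\varepsilon(1)$ denotes a quantity that does not depend on $N$ and tends to zero with $\varepsilon$.

\begin{proposition}\label{prop:haar}
There are deterministic $s=s_N\in(0,\varepsilon^2)$ such that
\begin{align}
\limsup_N N^{-1}\E\,\bar V^TS\bar V&\le h^TJh+o_\varepsilon(1),\label{eq:postV}\\
\limsup_N N^{-1}\E\tr(\bar KS\bar KS)&\le\iota+\gamma+o_\varepsilon(1).\label{eq:postK}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: observing $M$ changes the posterior mean of $K_s$ very little.} We average an entropy production over a short time interval, a device familiar from hydrodynamic limits (Guo et al., 1988). Write $\bZ_s$ to show the dependence on $s$, and $\mathrm{MI}$ for mutual information.

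Given $O$, the differential entropy of $M$ is that of $(T,\xi)$, which is at least $-c_\varepsilon N$. The unconditional entropy is at most $c_\varepsilon N$, because $\E\|M\|_F^2=O(N)$. By data processing,
\[
\mathrm{MI}(M;\bZ_0)\le\mathrm{MI}(M;O)\le2c_\varepsilon N .
\]

We may obtain $\bZ_s$ by adding independent $\cN(0,s)$ noise to each entry of $\bZ_0$. The gradient of the log density of $\bZ_s$ is $-\bar K^\circ\bZ_s$. That of its conditional log density given $M$ is $-\bar K\bZ_s$. De Bruijn's identity (Stam, 1959) states that the derivative of the entropy in $s$ is half the expected squared norm of this gradient. With $\Delta=\bar K-\bar K^\circ$, it gives
\[
-\frac{d}{ds}\mathrm{MI}(M;\bZ_s)=\frac12\E\|\bar K\bZ_s\|_F^2-\frac12\E\|\bar K^\circ\bZ_s\|_F^2=\frac n2\,\E\|\Delta S^{1/2}\|_F^2 .
\]
Integrating over $(0,\varepsilon^2)$, we find $s_N$ for which $\E\|\Delta S^{1/2}\|_F^2$ is bounded in $N$. With this choice,
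\begin{equation}\label{eq:Delta}
\|\Delta'\|_F=O_p(1),\qquad\text{where }\Delta'=S^{1/2}\Delta S^{1/2}.
\end{equation}

It suffices to work along subsequences on which $s_N$ converges. Primes on $H,F,\cB,\kappa,\zeta,\iota$ refer to the limiting spectrum of $\Sigma_{s_N}$, which is $H$ shifted by at most $\varepsilon^2$.

\emph{Step 2: proof of \eqref{eq:postK}.} The function $A\mapsto\log\E\exp\{-(n/2)\tr(K_sA)\}$ on symmetric matrices is convex and orthogonally invariant. Its gradient at $S$ is $-(n/2)\bar K^\circ$. By invariance, $\bar K^\circ$ commutes with every orthogonal matrix that commutes with $S$. Hence $\bar K^\circ=\zeta_N(S)$ for a random function $\zeta_N$ with values in $[0,c]$.

Apply monotonicity of the gradient to $S$ and to the matrix obtained by exchanging two of its eigenvalues. This shows that $\zeta_N$ can be taken nonincreasing. Let $F_N$ be the spectral distribution of $S$. For bounded continuous $f$, Lemma~\ref{lem:kernel}(b,d) and uniform integrability give
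\[
\int f\zeta_N\lambda\,dF_N=\E\big[N^{-1}\tr\{K_sSf(S)\}\mid\bZ\big]\xrightarrow{p}\int f\zeta'\lambda\,dF'.
\]
Pass to a subsequence along which this holds almost surely for a countable determining class of $f$, while $F_N\to F'$ and $\|S\|$ stays bounded. By Helly's theorem, every further subsequence of $\zeta_N$ has a monotone limit point. Since $\lambda F'$ has no atoms, the display identifies that limit with $\zeta'$, $\lambda F'$-almost everywhere. It follows that
\[
N^{-1}\|S^{1/2}\bar K^\circ S^{1/2}\|_F^2=\int\lambda^2\zeta_N^2\,dF_N\xrightarrow{p}\iota'+\gamma .
\]
By \eqref{eq:Delta}, the same holds with $\bar K$ in place of $\bar K^\circ$. These variables are bounded by $c^2\|S\|^2$, so their expectations converge too. Lemma~\ref{lem:fatou} gives $\iota'=\iota+o_\varepsilon(1)$, which proves \eqref{eq:postK}.

\emph{Step 3: a commutator identity.} The joint density of $(\bZ,M)$ is smooth and positive. It is unchanged when both matrices are multiplied on the left by the same orthogonal matrix. Its logarithm has gradient $-\bar K\bZ$ in $\bZ$. Call its gradient in $M$ by $\Phi$. The last column of $\Phi$ is $\varepsilon\bar V$ minus the last column of $M$.

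Differentiating the invariance shows that $-\bar K\bZ\bZ^T+\Phi M^T$ is symmetric. Since $\bar K^\circ$ commutes with $S$,
\begin{equation}\label{eq:comm}
\Phi M^T-M\Phi^T=n(\Delta S-S\Delta).
\end{equation}
Let $B$ be an interval of length at most $\eta$, and let $P_B=P_S(B)$. Let $\Pi_B$ be the orthogonal projection onto the vectors in the range of $P_B$ that are orthogonal to all columns of $S^{1/2}M$. Multiply \eqref{eq:comm} by $\Pi_BS^{1/2}$ on the left and by $S^{1/2}P_B$ on the right. As $\Pi_BS^{1/2}M=0$, we get
\[
(\Pi_BS^{1/2}\Phi)(P_BS^{1/2}M)^T=n\,\Pi_B(\Delta'S-S\Delta')P_B .
\]
In an eigenbasis of $S$, the commutator has entries $(\lambda_j-\lambda_i)\Delta'_{ij}$. So the right side has Frobenius norm at most $n\eta\|P_B\Delta'P_B\|_F$. The last column of $\Pi_BS^{1/2}\Phi$ is $\varepsilon\Pi_BS^{1/2}\bar V$. Therefore
\begin{equation}\label{eq:block}
\varepsilon^2\,\|\Pi_BS^{1/2}\bar V\|^2\,\lambda_{\min}(M^TSP_BM)\le n^2\eta^2\|P_B\Delta'P_B\|_F^2 .
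\end{equation}

\emph{Step 4: proof of \eqref{eq:postV}.} Let $A=(M,V)$. Given $O$, it is independent of $S$, and the laws of the Gram measures below do not depend on $O$. By concentration of Gaussian quadratic forms, $N^{-1}A^T\Sigma_sP_{\Sigma_s}(\cdot)A$ converges to a deterministic measure $\sG'$. We partition it according to $(M,V)$; then $\sG'_{11}(\R)\succ0$. Computing the means of these forms shows that, as $\varepsilon\to0$ with $s\le\varepsilon^2$,
\begin{equation}\label{eq:Glim}
\sG'\to\left(\begin{array}{cc|c}\sG_{11}&0&\sG_{12}h\\0&tH&0\\\hline h^T\sG_{21}&0&h^T\sG_{22}h\end{array}\right).
\end{equation}
Let $g'$ and the scalar $\Lambda'$ be formed from $(\gamma,H',\sG')$ as in \eqref{eq:Lambda}.

Let $\cB_0\subset\cB'$ be a finite union of nondegenerate compact intervals. For small $\eta$, split it into intervals $B$ with lengths in $[\eta/2,\eta]$. Then $\Pi=\sum_B\Pi_B$ is an orthogonal projection. By Lemma~\ref{lem:kernel}(b,c), for each $B$,
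\[
N^{-1}A^TSP_BA\xrightarrow{p}\int_Bg'\,d\lambda .
\]
This has two consequences.

First, $g'_{11}$ is continuous and positive definite on $\cB_0$. So, with probability tending to one, $\lambda_{\min}(M^TSP_BM)\ge c_0\eta N$ for all $B$, where $c_0>0$ does not depend on $\eta$. Summing \eqref{eq:block} over $B$ gives, on that event,
\begin{equation}\label{eq:small}
N^{-1}\|\Pi S^{1/2}\bar V\|^2\le\frac{n^2}{c_0\varepsilon^2N^2}\,\eta\,\|\Delta'\|_F^2 .
\end{equation}

Second, $\|\Pi_BS^{1/2}V\|^2$ is the Schur complement of the $M$ block in $A^TSP_BA$. A Schur complement is a minimum of linear functions of the matrix, so it is superadditive. Hence
\begin{equation}\label{eq:large}
N^{-1}\|\Pi S^{1/2}V\|^2\ge\int_{\cB_0}\big\{g'_{22}-g'_{21}(g'_{11})^{-1}g'_{12}\big\}\,d\lambda-o_p(1).
\end{equation}

We have $\|S^{1/2}(V-\bar V)\|\ge\|\Pi S^{1/2}V\|-\|\Pi S^{1/2}\bar V\|$. Insert \eqref{eq:small} and \eqref{eq:large}, and use \eqref{eq:Delta}. Let $N\to\infty$, then $\eta\to0$, and then $\cB_0\uparrow\cB'$. This gives $N^{-1}\|S^{1/2}(V-\bar V)\|^2\ge\Lambda'-o_p(1)$, and so
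\[
\liminf_NN^{-1}\E\|S^{1/2}(V-\bar V)\|^2\ge\Lambda' .
\]
By the orthogonality property of conditional expectation,
\[
\E\,\bar V^TS\bar V=\E\,V^TSV-\E\|S^{1/2}(V-\bar V)\|^2 .
\]
Also $N^{-1}\E\,V^TSV=N^{-1}\E\,V^T\Sigma_sV\to\sG'_{22}(\R)$. The limit superior in \eqref{eq:postV} along our subsequence is thus at most $\sG'_{22}(\R)-\Lambda'$. By \eqref{eq:Glim} and Lemma~\ref{lem:fatou}, this is at most $h^T\sG_{22}(\R)h-h^T\Lambda h+o_\varepsilon(1)$, uniformly in the limit of $s_N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimax}}

Take any $\delta_N\to0$ and any points of $\mathcal U_N(\delta_N)$. They eventually satisfy C1--C3 with constant $2c$, and their profiles tend to $\cP$. Along them, Theorem~\ref{thm:clt} gives $\sqrt Na^T(\hat\beta_{k_N}-\beta')\xrightarrow{d}\cN(0,\Xi_a)$. The loss is bounded and continuous, so \eqref{eq:upper} follows by a diagonal argument. We now prove \eqref{eq:lower}.

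\emph{Step 1: a least favorable family.} Let $h=(x,y)=\cI^{-1}(a^T,0)^T/\Xi_a$, so that $a^Tx=1$ and $h^T\cI h=1/\Xi_a$. Since $1/\nu$ converges, either $\nu$ is eventually constant or $\nu\to\infty$. Set $v=-\phi y/(\nu+1)$ in the first case and $v=0$ in the second. For $|\theta|\le N^{-1/4}$, put
\[
\beta_\theta=\beta+\theta x,\qquad \alpha_\theta=\alpha\exp(\theta v),\qquad \tau_\theta=\tau\exp\{\theta(v+y)\},\qquad A_\theta=I_p+\theta xb^T .
\]
Let $\sigma_\theta,b_\theta,C_\theta,r_\theta$ be the corresponding quantities of Section~\ref{sec:setup}.

Fix a small $\varepsilon$ and take $s=s_N$ from Proposition~\ref{prop:haar}. Given $\theta$, draw a Haar matrix $O$, let the covariance be $\Sigma_s$, and draw the fingerprints $X^\dagger$ from
\[
X^\dagger A_\theta\sim\cN\big(OX,\ C_*\otimes\Sigma_0-(A_\theta^TC_\theta A_\theta)\otimes\Sigma_s\big).
\]
This covariance equals $\varepsilon I_p\otimes\Sigma_0+O(\varepsilon^2+|\theta|)$ in operator norm. For small $\varepsilon$ and large $N$, it is positive definite and has norm $O(\varepsilon)$. If $\varepsilon$ is small relative to $\delta$, the parameter point therefore lies in $\mathcal U_N(\delta)$ with probability tending to one, uniformly in $\theta$.

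Transform the data by the invertible linear map
\[
T_\theta=(\bar X+r_\theta b_\theta^T)A_\theta,\qquad
\bZ_\theta=\big(r_\theta/\sigma_\theta,\ R_1/\sqrt{\alpha_\theta},\dots,R_\nu/\sqrt{\alpha_\theta},\ Z_1,\dots,Z_m\big).
\]
When $\theta$ is the true value, $(O,T_\theta,\bZ_\theta)$ has exactly the law of $(O,T,\bZ)$ in Section~\ref{sec:haar}. In particular, this law does not depend on $\theta$. Let $\mathcal J_N(\theta)$ be the Fisher information of the data after $O$ and $X^\dagger$ have been integrated out.

\emph{Step 2: the score.} Write $z_0,z_1,\dots$ for the columns of $\bZ$. By \eqref{eq:dots}, the derivatives of the transformed data at $\theta=0$ are
\[
\dot T=\sigma^{-1}z_0(x-y\beta)^TC,\qquad \dot z_0=-Tx/\sigma-w_0z_0,\qquad \dot z_l=-w_lz_l\quad(1\le l\le\nu),
\]
where $w_0=(v+\phi y)/2$ and $w_l=v/2$. The factor $A_\theta$ has cancelled the term $-Txb^T$. By the choice of $v$, the sum $\sum_lw_l$ is bounded and
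\begin{equation}\label{eq:w}
2\sum_{l=0}^\nu w_l^2\to\frac{\phi^2y^2}{2(1+1/\nu)} .
\end{equation}
Given $O$, the score at $\theta=0$, including the Jacobian term, is
\[
\sigma^{-1}z_0^T\big\{K_sTx-K_0(T-OX)C_*^{-1}C(x-y\beta)\big\}+\sum_{l=0}^\nu w_l(z_l^TK_sz_l-N).
\]
The vector in braces equals
\[
V+(K_s-K_0)Tx+\varepsilon K_0(T-OX)C_*^{-1}(x-y\beta).
\]
The last two terms have expected squared norm $O(\varepsilon N)$, because $s\le\varepsilon^2$ and $\varepsilon^2C_*^{-1}\preceq\varepsilon I_p$. Given $O$, they are independent of $z_0$, so they contribute $O(\sqrt{\varepsilon N})$ to the $L^2$ norm of the score.

The score of the data is the conditional expectation of the score above given $(\bZ,T)$. Conditioning on $(\bZ,M)$ instead can only increase its $L^2$ norm. Hence
\begin{equation}\label{eq:score}
\mathcal J_N(0)^{1/2}\le\Big\|\sigma^{-1}z_0^T\bar V+\sum_lw_l(z_l^T\bar Kz_l-N)\Big\|_{L^2}+O(\sqrt{\varepsilon N}).
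\end{equation}

\emph{Step 3: the Fisher information.} Condition on $(S,M)$. Then $\bar V$ and $\bar K$ are fixed, and the law of $\bZ$ is invariant under right multiplication by orthogonal matrices. The two terms inside the norm in \eqref{eq:score} are orthogonal, by the symmetry $z_0\mapsto-z_0$. By exchangeability, $\E(z_0^T\bar V)^2=\E\,\bar V^TS\bar V$.

The second term has conditional mean $(\sum_lw_l)\{\tr(\bar KS)-N\}$. Here $\tr(\bar KS)$ is a conditional expectation of $\tr(K_sS)\sim\chi^2_{Nn}/n$, so it has mean $N$ and variance at most $2N/n$.

For the conditional variance, let $G=\bZ^T\bar K\bZ-\tr(\bar KS)I_n$. This matrix is traceless, has fixed eigenvalues, and has an orthogonally invariant law. Each diagonal entry has variance $2\tr(G^2)/\{n(n+2)\}$. Two distinct diagonal entries have correlation $-1/(n-1)$, because the entries are exchangeable and sum to zero. So the conditional variance of $\sum_lw_lG_{ll}$ is at most
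\[
\frac{2\tr(G^2)}{n^2}\sum_lw_l^2=2\Big[\tr(\bar KS\bar KS)-\frac{\{\tr(\bar KS)\}^2}n\Big]\sum_lw_l^2 .
\]
Since $\E\{\tr(\bar KS)\}^2\ge N^2$, Proposition~\ref{prop:haar} and \eqref{eq:w} give
\[
\limsup_N\frac{\mathcal J_N(0)}N\le\frac{h^TJh}{\sigma^2}+\frac{\iota\phi^2y^2}{2(1+1/\nu)}+o_\varepsilon(1)=\frac1{\Xi_a}+o_\varepsilon(1).
\]

For general $\theta$, the derivative of the transformed pair $(T,z_0)$ is $(T,z_0)L_\theta$, where the $(p+1)\times(p+1)$ matrix $L_\theta$ satisfies $L_\theta=L_0+O(|\theta|)$. The derivatives of the other columns keep the same form. Given $O$, the score is affine in $L_\theta$. The coefficients of the entries of $L_\theta$ are centered Gaussian quadratic forms, with variance $O(N)$ for fixed $\varepsilon$. As the law of $(O,T_\theta,\bZ_\theta)$ does not depend on $\theta$, we get $\mathcal J_N(\theta)^{1/2}\le\mathcal J_N(0)^{1/2}+O(|\theta|\sqrt N)$. The last display therefore also holds for $\sup_{|\theta|\le N^{-1/4}}\mathcal J_N(\theta)$.

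\emph{Step 4: from information to risk.} We use the integration by parts behind the van Trees inequality (Gill and Levit, 1995). Give $\theta$ the density $N^{1/4}\cos^2(\pi N^{1/4}\theta/2)$ on $|\theta|\le N^{-1/4}$. Its Fisher information is $\pi^2\sqrt N$.

For any estimator, let $\mathcal E=\sqrt Na^T(\check\beta-\beta_\theta)$, let $\mathcal E_L$ be $\mathcal E$ clipped to $[-L,L]$, and let $\mathcal R=\E\,\mathcal E_L^2$ be the Bayes risk. With the data fixed, $\partial_\theta\mathcal E_L=-\sqrt N\,1\{|\mathcal E|<L\}$. Markov's inequality, integration by parts in $\theta$ and the Cauchy--Schwarz inequality give
\[
N(1-\mathcal R/L^2)^2\le N\,\mathbb P(|\mathcal E|<L)^2\le\mathcal R\,\Big\{\sup_\theta\mathcal J_N(\theta)+\pi^2\sqrt N\Big\}.
\]
Hence $1-2\mathcal R/L^2\le\mathcal R\{1/\Xi_a+o_\varepsilon(1)+o(1)\}$, uniformly over estimators. The loss is bounded and the prior mass outside $\mathcal U_N(\delta)$ tends to zero, so $\mathcal R_{N,\delta,L}(\check\beta)\ge\mathcal R-o(1)$. Letting $N\to\infty$ and then $\varepsilon\to0$ proves \eqref{eq:lower}. \qed

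\subsection{Proof of Proposition~\ref{prop:spike}}

Here $C=0$, $\sigma^2=1$, $H=\delta_1$ and $\mu=(1-w)\delta_1+w\delta_{1+\ell}$. Thus
\[
1/\Xi^*=1-w+w/(1+\ell)-\Lambda_{11}.
\]
By \eqref{eq:MP}, the bulk is parametrized by $\omega=1+\sqrt\gamma e^{i\varphi}$ and $\lambda=1+\gamma+2\sqrt\gamma\cos\varphi$, for $0<\varphi<\pi$. There $|1-\omega|^2=\gamma$ and $|1+\ell-\omega|^2=\ell^2+\gamma-2\ell\sqrt\gamma\cos\varphi$. Substituting in \eqref{eq:Lambda} gives
\[
\Lambda_{11}=\frac{2\gamma\ell^2w(1-w)}{\pi(1+\ell)}\int_0^\pi\frac{\sin^2\varphi}{A-B\cos\varphi}\,d\varphi .
\]
The integral equals $\pi/(A+\sqrt{A^2-B^2})$, which proves \eqref{eq:spike}.

Let $\ell=\gamma>1$ and $w=1/2$. Then $A+\sqrt{A^2-B^2}=\gamma(\gamma+1+\sqrt{\gamma^2+\gamma+1})>2\gamma^2$, and so
\[
\frac1{\Xi^*}>\frac{4+\gamma}{4(1+\gamma)}>\frac14 .
\]

By Result 3 of Theorem~\ref{thm:rmt}, the spectral measure of $S$ in a unit eigenvector of $\Sigma$ with eigenvalue $t$ tends to a law $F_t$ with Stieltjes transform $\omega/\{z(t-\omega)\}$. We have $F_1=F$ and $\lambda F_t=t\kappa_t$. Since $\omega(z)\to1-\gamma$ as $z\uparrow0$, the atom of $F_t$ at zero is $(\gamma-1)/(t+\gamma-1)$. For $t=1+\gamma$, this is half the atom of $F$. On $\cB$,
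\[
\frac{dF_{1+\gamma}}{dF}=\frac{(1+\gamma)\gamma}{|1+\gamma-\omega|^2}\ge\frac{1+\gamma}{(1+\sqrt\gamma)^2}\ge\frac12 .
\]
Hence $F_{1+\gamma}\ge F/2$, and $\bar f=\int f\,dF_{1+\gamma}$ satisfies $\bar f\ge\frac12\int f\,dF>0$. For $W=f(S)$, Result 3 also gives
\[
N^{-1}X^TWX\to\frac12\Big(\bar f+\int f\,dF\Big)\le\frac{3\bar f}2,\qquad N^{-1}(U^TWX)^2\to\frac{\bar f^2}2 .
\]
Finally, $N\|WX\|^2\ge(X^TWX)^2$ by the Cauchy--Schwarz inequality. Therefore
\[
\Xi(W)=\frac{N\|WX\|^2+\gamma N(U^TWX)^2}{(X^TWX)^2}\ge1+\frac{2\gamma}9-o_p(1),
\]
which completes the proof. \qed

\end{document}
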